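\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\km}{\mathsf k}
\newcommand{\KK}{\mathbf K}
\newcommand{\ad}{\triangleleft}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{$\imath$Quantum groups are q-W algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every Satake diagram the corresponding $\imath$quantum group, or more exactly its locally finite part with respect to the black nodes, is a quantum Hamiltonian reduction of a twisted reflection equation algebra. For symmetric pairs of equal rank this reduction is Sevostyanov's q-W algebra associated to an involution in the Weyl group. In particular, in every type the q-W algebra of the longest element is a quasi--split $\imath$quantum group. We obtain a reflection equation presentation of $\imath$quantum groups of all types, a Skryabin equivalence for their modules and, in equal rank, a localization theorem.
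\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra, $G$ the corresponding simply connected group and $U=U_q(\g)$ the quantum group, with $q$ transcendental. This paper compares two families of algebras which are obtained from $U$ by very different procedures.

The first family consists of the q-W algebras. An element $s$ of the Weyl group determines a parabolic subgroup with unipotent radical $N$, a reductive subgroup $Z$ of its Levi factor, and a slice transversal to conjugacy classes which is isomorphic to the quotient of $NsZN$ by conjugations by $N$ (see \cite{S1}). The q-W algebra $W_q^s(G)$ is a quantization of this slice. It is defined by Hamiltonian reduction of the locally finite part $U^{\fin}$ of $U$ (see \cite{S2,S3}). In \cite{S3} its modules are described, for a class of elements $s$ containing all involutions, as equivariant modules over $U^{\fin}$ and as quantum $\cD$--modules. The algebra itself is hard to compute, since it is defined as a space of invariants. For generators and relations of a reduction of $U_q(\mathfrak{sl}_3)$ see \cite{LL}.

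The second family consists of the $\imath$quantum groups, that is, of Letzter's coideal subalgebras $B\subset U$ (see \cite{L1,K1}). They deform the enveloping algebras of the symmetric subalgebras $\mathfrak k\subset\g$, and are labeled by Satake diagrams $(X,\tau)$. They have explicit generators and relations, canonical bases \cite{BW} and universal K--matrices \cite{BK}.

A Satake diagram defines an involution $\theta$ of the weight lattice, which belongs to the Weyl group exactly when $\mathfrak k$ and $\g$ have equal rank. Let $B^{\fin}$ be the locally finite part of $B$ for the adjoint action of the quantum group of the subdiagram $X$. It coincides with $B$ when $X$ is empty, and in general $B$ is recovered from it by adjoining Cartan elements. Our main result, Theorem \ref{main}, states that in equal rank
$$
W_q^\theta(G)\simeq B^{\fin}.
$$
Thus these q-W algebras embed into $U$ as coideal subalgebras. For instance, if $\g$ is of type $D_{2n}$, $E_7$ or $E_8$, then $W_q^{-1}(G)$ has one generator $b_i$ for each simple root and defining relations
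\begin{equation}\label{GK}
b_ib_j=b_jb_i\quad(a_{ij}=0),\qquad b_i^2b_j-(q+q^{-1})b_ib_jb_i+b_jb_i^2=b_j\quad(a_{ij}=-1),
\end{equation}
where $(a_{ij})$ is the Cartan matrix. For pairs of unequal rank $U^{\fin}$ has to be replaced by a twisted reflection equation algebra, which quantizes a non--identity component of a disconnected group. Theorem \ref{skr} identifies $B^{\fin}$ with a Hamiltonian reduction of this algebra for all Satake diagrams, and gives the corresponding Skryabin equivalence.

The following picture, which is not used in the proofs, explains the result. Suppose that $\theta$ lies in the Weyl group. For a dominant weight $\lambda$ with $\theta\lambda=-\lambda$ let $v_\lambda$ be a highest weight vector, and let $f_\lambda$ and $g_\lambda$ be the coordinates of lowest and of highest weight, suitably normalized. The variety $N\theta ZN$ consists of the $x\in G$ with $\la f_\lambda,xv_\lambda\ra=1$ for all such $\lambda$. Each $N$--orbit in it contains exactly one point satisfying the stronger equations $f_\lambda x=g_\lambda$, and these equations define a Poisson subvariety. So for an involution the slice is at the same time a reduction and a Poisson subvariety of $G$. Its quantization should therefore be both a reduction and a quotient of $U^{\fin}$.

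Some parts of this picture are known. The Poisson variety of unitriangular matrices studied by Boalch \cite{Bo} and Bondal \cite{Bon} is the model case, and it is quantized by the $\imath$quantum group of type AI (see \cite{CG}). Song \cite{So} showed that in general $B$ quantizes a Poisson homogeneous space of the dual group. Reflection equation descriptions of $B$ in types AI and AII go back to \cite{No,MRS}. The homomorphism $\varphi$ from the reflection equation algebra to $B$ that we use comes from the work of Kolb and Stokman \cite{KS} and Kolb \cite{K2}. De Commer and Matassa \cite{DM} proved that its image has the same completion as $B$. What is new here is the determination of the kernel and of the image of $\varphi$ in all types, and the identification of the image with a Hamiltonian reduction and with the algebra of \cite{S2,S3}.

Sections \ref{not}--\ref{coid} contain notation and the results we quote. The kernel and the image of $\varphi$ are found in Section \ref{rea}. In Section \ref{skrs} we construct the reduction and prove the Skryabin equivalence. We follow the strategy of \cite{GG} and \cite[Section 7]{S3}, but do not specialize to $q=1$. Instead we use a copy of the algebra of functions on $N$ contained in one row of the generating matrix, in the spirit of \cite{BS}. Section \ref{qw} contains the comparison with q-W algebras, and Section \ref{loc} the localization theorem.

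\section{Notation}\label{not}

The ground field $\F$ is an algebraic closure of $\mathbb C(q)$, in which we fix compatible rational powers of $q$. As an abstract field it is $\mathbb C$, and $q$ is a transcendental number. We write $\N=\{0,1,\ldots\}$.

Let $\alpha_i$ and $\varpi_i$, $i\in I$, be the simple roots and the fundamental weights of $\g$. Let $\Phi_+$ be the set of positive roots, $P$ the weight lattice and $P_+$ the set of dominant weights. The invariant form is normalized so that short roots have square length $2$. Let $w_0$ be the longest element of the Weyl group, and $\tau_0=-w_0$ the corresponding diagram automorphism. For $X\subset I$ we denote by $w_X$ the longest element of the parabolic subgroup, by $\rho_X^\vee$ the half sum of its positive coroots, and by $\N X$ the monoid spanned by the $\alpha_j$, $j\in X$.

We fix a Satake diagram $(X,\tau)$. This means that $\tau$ is a diagram automorphism with $\tau^2=1$ which acts on $X$ as $-w_X$, and that $\alpha_i(\rho_X^\vee)\in\Z$ whenever $i\notin X$ and $\tau i=i$. By the classification $\tau_0$ preserves $X$. Put
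$$
\theta=-w_X\tau,\qquad \sigma=\tau\tau_0 .
$$
These are commuting involutions, $\theta$ fixes $\alpha_j$ for $j\in X$, and $\theta=\sigma w_Xw_0$. The equal rank case is the case $\sigma=1$. Put
$$
P^\theta=\{\mu\in P:\theta\mu=\mu\},\qquad \Lambda=\{\lambda\in P_+:\theta\lambda=-\lambda\}.
$$
A weight $\nu$ satisfies $\theta\nu=-\nu$ if and only if it is $\tau$--invariant and orthogonal to $X$. Hence these weights form the lattice $\Z\Lambda$. We have $\sigma\Lambda=\Lambda$, and $w_0\lambda=-\sigma\lambda$ for $\lambda\in\Lambda$. We call $\lambda\in\Lambda$ large if $(\lambda,\alpha_i)$ is large for all $i\notin X$.

\begin{lemma}\label{lattice}
If $\mu\in P^\theta$ and $(\mu,\alpha_j^\vee)\in2\N$ for all $j\in X$, then $\mu\in(1+\theta)P_+$.
\end{lemma}

\begin{proof}
Let $\nu=\frac12\sum_{j\in X}(\mu,\alpha_j^\vee)\varpi_j$. The weight $\mu'=\mu-(1+\theta)\nu$ lies in $P^\theta$ and is orthogonal to $X$, so $\tau\mu'=-\mu'$. Let $\nu'$ be the positive part of $\mu'$ in the basis $\varpi_i$. Then $\mu'=\nu'-\tau\nu'=(1+\theta)\nu'$.
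\end{proof}

\section{Quantum groups}\label{qg}

Our conventions are those of \cite{J} and \cite{BK}. The algebra $U=U^-U^0U^+$ has generators $E_i$, $F_i$ and $K_\mu$, $\mu\in P$. We put $K_i=K_{\alpha_i}$ and $U^{\geq}=U^0U^+$. The comultiplication $\Delta(u)=u_{(1)}\otimes u_{(2)}$ is given by
$$
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta K_\mu=K_\mu\otimes K_\mu .
$$
Let $S$ be the antipode and $\varepsilon$ the counit. The right adjoint action is $x\ad u=S(u_{(1)})xu_{(2)}$, and $U^{\fin}$ is its locally finite part. We have
\begin{equation}\label{adcom}
xu=u_{(1)}(x\ad u_{(2)}).
\end{equation}

The letter $V$ always denotes a finite--dimensional $U$--module of type $1$. The dual space $V^*$ is a right module, $\la fu,v\ra=\la f,uv\ra$. A functional has weight $\nu$ if it vanishes on all the other weight spaces. Let $\widehat U$ be the algebra of linear endomorphisms of the modules $V$ which are natural in $V$, and $1_\nu\in\widehat U$ the projector on the weight $\nu$. For $\mu\in P_+$ let $V_\mu$ be the simple module, and $f_\mu\in V_\mu^*$ a nonzero functional of weight $w_0\mu$. Then $f_\mu E_i=0$ and $V_\mu^*=f_\mu U^-$.

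Choose bases $e_r$ of $U^+$ and $y_r$ of $U^-$, of weights $|r|$ and $-|r|$, which are dual for the Drinfeld pairing. The universal R--matrix is
$$
R=\Theta\sum_\nu K_{-\nu}\otimes1_\nu,\qquad \Theta=\sum_ry_r\otimes e_r .
$$
It satisfies $\Delta(u)R=R\Delta^{op}(u)$, $(\Delta\otimes\id)R=R_{23}R_{13}$, $(\id\otimes\Delta)R=R_{12}R_{13}$ and the Yang--Baxter equation. The diagram automorphism $\sigma$ acts on $U$, and we put $R^\sigma=(\sigma\otimes\id)R=(\id\otimes\sigma)R$.

Let $U_X$ be the Hopf subalgebra generated by $E_j,F_j,K_j^{\pm1}$, $j\in X$, and put $U_X^\pm=U_X\cap U^\pm$. Let $U_\theta^0$ be the span of the $K_\mu$, $\mu\in P^\theta$. Let $\pi:U^+\to U_X^+$ be the homomorphism which kills $E_i$ for $i\notin X$ and fixes the other generators. From now on $N$ denotes the quantum nilradical
$$
N=\{u\in U^+:(\id\otimes\pi)\Delta u=u\otimes1\},\qquad N^+=N\cap\ker\varepsilon .
$$
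Let $\overline N$ be the subalgebra generated by the spaces $F_i\ad U_X$, $i\notin X$.

\begin{proposition}{\bf (\cite{Ke}, \cite{R})}\label{nil}
The space $N$ is a subalgebra graded by weights, and $\Delta N\subset U^{\geq}\otimes N$. Multiplication gives bijections $N\otimes U_X^+\to U^+$, $U_X^+\otimes N\to U^+$ and $\overline N\otimes U_X^-\to U^-$. The adjoint action of $U_X$ on $\overline N$ is locally finite.
\end{proposition}

In particular the weights of $N^+$ lie outside $\N X$, and $U^+N^+=\ker\pi$. The pairing satisfies $(yy',u)=(y\otimes y',\Delta u)$, so $N$ is the orthogonal complement of $\sum_{j\in X}U^-F_j$. Therefore
\begin{equation}\label{inN}
\sum_ry_rv\otimes e_r\in V\otimes N\qquad\text{if }F_jv=0\text{ for all }j\in X.
\end{equation}

\begin{proposition}{\bf (\cite{JL}, \cite{Jo}, Section 7.1)}\label{JLth}
The space $K_\mu\ad U_X$ is finite--dimensional if and only if $(\mu,\alpha_j^\vee)\in2\N$ for all $j\in X$. The $U_X$--locally finite part of $U_XU_\theta^0$ is the sum of these spaces over all such $\mu\in P^\theta$.
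\end{proposition}

This is usually stated for the simply connected form of $U_X$. The version above follows by embedding $U_XU^0_\theta$ into the tensor product of that form with the group algebra of a lattice orthogonal to $X$.

\section{Coideal subalgebras associated to Satake diagrams}\label{coid}

The $\imath$quantum group $B\subset U$ is generated by $U_X$, $U^0_\theta$ and the elements
$$
B_i=F_i+\varsigma_iT_{w_X}(E_{\tau i})K_i^{-1}+\varkappa_iK_i^{-1}\in F_i+U^{\geq},\qquad i\notin X,
$$
where $T_{w_X}$ is Lusztig's automorphism. We put $B_j=F_j$ for $j\in X$. The parameters $\varsigma_i,\varkappa_i$ are assumed to satisfy the conditions of \cite{BK}. Such parameters exist for every Satake diagram. They enter our arguments only through the two propositions below; for K--matrices with other parameters see \cite{AV}.

\begin{proposition}{\bf (\cite{K1}, Propositions 5.2 and 6.2)}\label{basis}
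One has $\Delta B\subset B\otimes U$. If a set of monomials in the $F_i$ is a basis of $U^-$, then the same monomials in the $B_i$ form a basis of $B$ over $U_X^+U_\theta^0$.
\end{proposition}

In \cite{K1,BK} the Cartan part of $B$ corresponds to a sublattice of finite index in $P^\theta$. Conjugation by $K_\mu$, $\mu\in P^\theta$, rescales the generators, so the quoted results extend at once to our $B$.

Grade the vector space $U=U^-U^0U^+$ by the number of factors $F_i$ with $i\notin X$. The associated filtration is an algebra filtration, and the adjoint action of $U_X$ preserves it. The graded subalgebra $\overline H=U^-U^0_\theta U_X^+$ embeds into $\mathrm{gr}\,U$. By Proposition \ref{basis} the top components of the elements of $B$ span $\overline H$:
\begin{equation}\label{grB}
\mathrm{gr}\,B=\overline H .
\end{equation}
We put
$$
B^{\fin}=\{b\in B:\dim (b\ad U_X)<\infty\}.
$$

\begin{proposition}{\bf (\cite{BK}, Corollary 7.7, Theorem 9.5)}\label{Kmat}
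There is an invertible element $\km\in\widehat U$ such that
\begin{enumerate}
\item $\km b=\sigma(b)\km$ for all $b\in B$;
\item $\Delta\km=(\km\otimes 1)R^\sigma(1\otimes\km)R^{-1}$;
\item for every $\mu\in P_+$ the functional $g_\mu=f_\mu\km$ has weight $w_X\mu$.
\end{enumerate}
\end{proposition}

The element constructed in \cite{BK} is $\mathcal K=\mathfrak X\,\zeta\,T_{w_X}^{-1}T_{w_0}^{-1}$, where $\mathfrak X$ is a series in $U^+$ with constant term $1$ and $\zeta$ is a nonzero scalar on each weight space. This gives (3). Its coproduct is $(\mathcal K\otimes1)R^\sigma(1\otimes\mathcal K)R_{21}$. Our $\km$ is the product of $\mathcal K$ and the central element acting on $V_\mu$ by $q^{(\mu,\mu+2\rho)}$, which replaces $R_{21}$ by $R^{-1}$.

We denote by $v_\mu\in V_\mu$ the vector of weight $w_X\mu$ with $\la g_\mu,v_\mu\ra=1$. It is killed by $F_j$, $j\in X$. It is a highest weight vector when $\mu$ is orthogonal to $X$.

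\section{Reflection equation algebras and $\imath$quantum groups}\label{rea}

The twisted reflection equation algebra $\cO$ is generated by the entries $\la f,Lv\ra$ of matrices $L=L_V\in\cO\otimes\mathrm{End}\,V$. The relations say that $L_V$ is natural in $V$, that it equals $1$ for the trivial module, and that
\begin{equation}\label{fusion}
L_{V\otimes V'}=L_1R^\sigma L_2R^{-1},
\end{equation}
where the subscripts $1$ and $2$ refer to $V$ and $V'$. Naturality with respect to the braiding gives the reflection equation
\begin{equation}\label{RE}
R_{21}L_1R^\sigma L_2=L_2R^\sigma_{21}L_1R .
\end{equation}

Every element of $\cO$ has the form $\la f,Lv\ra$. Indeed, an entry of $L_1R^\sigma L_2$ between weight vectors is a nonzero multiple of $\la f,Lv\ra\la f',Lv'\ra$ plus similar products in which $v$ has lower weight. By induction products of entries are sums of entries, and a sum of entries is an entry for a direct sum.

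The formula
$$
\la f,Lv\ra\ad u=\la f\sigma(u_{(1)}),L\,S(u_{(2)})v\ra
$$
makes $\cO$ a locally finite right $U$--module algebra, so that $(xx')\ad u=(x\ad u_{(1)})(x'\ad u_{(2)})$. The relations (\ref{fusion}) are preserved because
$$
(S(u_{(1)})\otimes1)R^\sigma(1\otimes\sigma u_{(2)})=(1\otimes\sigma u_{(1)})R^\sigma(S(u_{(2)})\otimes1).
$$

\begin{proposition}{\bf (\cite{Jo}, Section 7.1; \cite{KS})}\label{Ufin}
If $\sigma=1$, then $L\mapsto RR_{21}$ is an isomorphism of module algebras $\cO\to U^{\fin}$.
\end{proposition}

By Proposition \ref{Kmat}(2) the assignment $L\mapsto\km$ is a character $\xi$ of $\cO$. Put
$$
\KK=R^\sigma(1\otimes\km)R_{21}\in U\otimes\mathrm{End}\,V .
$$
Label the factor $U$ by $0$. The Yang--Baxter equation gives
$$
R_{10}R^\sigma_{12}R^\sigma_{02}=R^\sigma_{02}R^\sigma_{12}R_{10},\qquad R_{10}R_{20}R_{12}^{-1}=R_{12}^{-1}R_{20}R_{10},
$$
and therefore
$$
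\KK_{01}R^\sigma_{12}\KK_{02}R_{12}^{-1}=R^\sigma_{01}R^\sigma_{02}\,\km_1R^\sigma_{12}\km_2R_{12}^{-1}\,R_{20}R_{10}=(\id\otimes\Delta)\KK .
$$
So $L\mapsto\KK$ defines a homomorphism $\varphi:\cO\to U$. Explicitly,
\begin{equation}\label{phi}
\varphi\la f,Lv\ra=\sum_{r,t,\nu,\nu'}\la f,e_r1_{\nu'}\km\,y_t1_\nu v\ra\;\sigma(y_r)K_{-\sigma\nu'}\,e_tK_{-\nu}.
\end{equation}
Proposition \ref{Kmat}(1) and the inclusion $\Delta^{op}B\subset U\otimes B$ give
\begin{equation}\label{intw}
\KK\,\Delta(b)=(\id\otimes\sigma)(\Delta b)\,\KK,\qquad b\in B .
\end{equation}

We shall pay special attention to the row $f_\mu$ of $L$. For $\mu\in P_+$ and $v\in V_\mu$ put
$$
a(v)=\la f_\mu,Lv\ra,\qquad c_\mu=a(v_\mu).
$$
Since $f_\mu E_i=0$ and $-\sigma w_0\mu=\tau\mu$, for $v$ of weight $\nu$ and $u\in U^+$ of weight $\beta$ we have
\begin{align}
\varphi(a(v))&=K_{\tau\mu}\sum_t\la g_\mu,y_tv\ra\,e_tK_{-\nu},\label{row}\\
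a(v)\ad u&=q^{-(\tau\mu,\beta)}a(S(u)v).\label{rowad}
\end{align}
Only the weight $|t|=\nu-w_X\mu$ can contribute to (\ref{row}). If it does, it belongs to $\N X$, because $\nu\leq\mu$. As $\tau\mu-w_X\mu=(1+\theta)\tau\mu$, we obtain
\begin{equation}\label{phic}
\varphi(a(v))\in U_X^+U^0_\theta,\qquad\varphi(c_\mu)=K_{(1+\theta)\tau\mu}.
\end{equation}
By (\ref{rowad}) each $c_\mu$ is $N$--invariant, and $c_\lambda$ is $U^+$--invariant for $\lambda\in\Lambda$.

Let $A$ be the span of the $a(v)$ with $v\in V_\lambda$, $\lambda\in\Lambda$. For $\lambda,\lambda'\in\Lambda$ let $\mathrm{pr}:V_\lambda\otimes V_{\lambda'}\to V_{\lambda+\lambda'}$ be the module map with $f_{\lambda+\lambda'}\circ\mathrm{pr}=f_\lambda\otimes f_{\lambda'}$. Applying $f_\lambda\otimes f_{\lambda'}$ to (\ref{fusion}) we get, for $v$ of weight $\nu$,
$$
a(v)a(v')=q^{-(\nu,\lambda')}a\big(\mathrm{pr}\,R^{-1}(v\otimes v')\big).
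$$
Hence $A$ is a subalgebra, and $c_\lambda c_{\lambda'}$ is proportional to $c_{\lambda+\lambda'}$. Applying $\xi$ we see that $c_\lambda c_{\lambda'}=c_{\lambda+\lambda'}$. By (\ref{row}) the restriction of $\varphi$ to $A$ takes scalar values and coincides with $\xi$. Put
$$
\fa=A\cap\ker\xi,\qquad\cJ=\fa\,\cO .
$$

\begin{proposition}\label{image}
The image of $\varphi$ is $B^{\fin}$.
\end{proposition}

\begin{proof}
The inclusion $\varphi(\cO)\subset B$ is known \cite{K2,DM}, and we recall a short proof. Let $Y$ be the space of $f\in V_\mu^*$ with $(1\otimes f)\KK\in B\otimes V_\mu^*$. It contains $f_\mu$ by (\ref{phic}). We have $\Delta B_i\in1\otimes F_i+B\otimes U^{\geq}$ for all $i\in I$. By (\ref{intw}) the inclusion $fU^{\geq}\subset Y$ therefore implies $fF_{\sigma i}\in Y$. Induction on the weight gives $Y=V_\mu^*$.

Formula (\ref{intw}) also implies $\varphi(x\ad u)=\varphi(x)\ad u$ for $u\in U_X$. So $\varphi(\cO)$ is a $U_X$--stable subalgebra of $B^{\fin}$. In view of (\ref{grB}) it remains to show that $\mathrm{gr}\,\varphi(\cO)$ contains the locally finite part of $\overline H$.

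By Proposition \ref{nil} the $U_X$--module $\overline H$ is the tensor product of the locally finite module $\overline N$ and of $U_XU^0_\theta$. Its locally finite part is therefore $\overline N\,(U_XU^0_\theta)^{\fin}$. The second factor lies in $\varphi(\cO)$ by Proposition \ref{JLth}, Lemma \ref{lattice} and (\ref{phic}).

To treat the first factor take $i\notin X$ and $\mu=\varpi_{\tau i}$. Then $f_\mu F_{\sigma i}E_{\sigma i}$ is a nonzero multiple of $f_\mu$. So (\ref{phi}) gives
$$
\varphi\la f_\mu F_{\sigma i},Lv_\mu\ra\in\F^\times F_i\,\varphi(c_\mu)+U^{\geq}.
$$
The element $\varphi(c_\mu)=K_{\tau\mu-\mu}$ has inverse $\varphi(c_{\tau\mu})$. Thus $F_i\in\mathrm{gr}\,\varphi(\cO)$, and by $U_X$--stability $\overline N\subset\mathrm{gr}\,\varphi(\cO)$.
\end{proof}

To find the kernel we need to recognize the common stabilizer of the functionals $f_\lambda$. Consider the subalgebra $H=U^+U_X^-U^0_\theta$. For $\lambda\in\Lambda$ define
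$$
\iota_\lambda:V^*\to(V_\lambda\otimes V)^*,\qquad\iota_\lambda(f)=f_\lambda\otimes fK_{\sigma\lambda}.
$$
A check on generators shows that these injective maps commute with $H$. The next lemma is a converse.

\begin{lemma}\label{stab}
Suppose that $z\in\widehat U$ commutes with all the maps $\iota_\lambda$. Then $fz\in fH$ for every $V$ and every $f\in V^*$.
\end{lemma}

\begin{proof}
First let $f$ be a weight vector. Then $Y=fH$ is a module over the parabolic Hopf subalgebra $H'=HU^0$. We claim that for large $\lambda$
\begin{equation}\label{cap}
(f_\lambda\otimes Y)U\cap(f_\lambda\otimes V^*)=f_\lambda\otimes Y .
\end{equation}
Let $M=\F f_\lambda\otimes_{H'}U$ be the parabolic Verma module. The tensor identity gives $M\otimes V^*\simeq(f_\lambda\otimes V^*)\otimes_{H'}U$. Since $U$ is free over $H'$ with a basis containing $1$, the analogue of (\ref{cap}) holds in $M\otimes V^*$. The kernel $M'$ of $M\to V_\lambda^*$ is generated by the vectors $f_\lambda F_i^{n_i+1}$, where $i\notin X$ and $n_i=(\sigma\lambda,\alpha_i^\vee)$. For large $\lambda$ the spaces $M'\otimes V^*$ and $f_\lambda\otimes V^*$ have no weight in common, and (\ref{cap}) follows.

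The element $z$ preserves all $U$--submodules. So $\iota_\lambda(fz)=\iota_\lambda(f)z$ belongs to the left hand side of (\ref{cap}), and $fz\in Y$.

Now let $f$ be arbitrary. Its components for the grading by $P/\Z\Lambda$ lie in $fU^0_\theta$. We may therefore assume that $f=\sum f^{(n)}$ is a sum of weight vectors whose weights are congruent modulo $\Z\Lambda$. Choose $\lambda_n\in\Lambda$ such that all $\iota_{\lambda_n}(f^{(n)})$ have the same weight. The first part applies to their direct sum. It gives $h\in H$ with $f^{(n)}z=f^{(n)}h$ for all $n$, and so $fz=fh$.
\end{proof}

\begin{theorem}\label{pres}
The kernel of $\varphi$ is $\cJ$. Thus $\cJ$ is a two--sided ideal, and $B^{\fin}$ is the quotient of $\cO$ by the relations
$$
f_\lambda L=g_\lambda,\qquad\lambda\in\Lambda .
$$
\end{theorem}

\begin{proof}
We know that $\varphi(\cJ)=0$. Let $x=\la f,Lv\ra$ belong to the kernel. We first show that
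\begin{equation}\label{van}
\la fH,\km v\ra=0 .
\end{equation}
By the triangular decomposition the coefficient of $\sigma(y_r)K_{-\eta}e_t$ in (\ref{phi}) vanishes for all $r,t,\eta$. Multiplying it by $q^{(\mu,\eta)}$ and summing over $\eta$ we get
$$
\la f,e_rK_{\sigma\mu}\,\km\,y_tK_{\mu+|t|}v\ra=0,\qquad\mu\in P .
$$
Take $\mu\in P^\theta$ and $|t|\in\N X$. Then $y_tK_{\mu+|t|}\in B$, and Proposition \ref{Kmat}(1) shows that the function
$$
\mu'\mapsto\la f,e_r\sigma(y_t)K_{\mu'}\km v\ra
$$
on $P^\theta$ vanishes on a coset of $2P^\theta$. This function is a finite combination of characters $q^{(\,\cdot\,,\nu)}$. Distinct characters of this form remain distinct on $2P^\theta$, so the function vanishes identically. This proves (\ref{van}).

Let $\ell$ be a linear functional on $\cO$ which kills $\cJ$. We have to show that $\ell(x)=0$. Put $y=(\ell\otimes\id)L\in\widehat U$. The entries of $f_\lambda L-g_\lambda$ lie in $\fa$, and $g_\lambda F_i=0$ for all $i$. Hence (\ref{fusion}) gives, for any functional $f'$,
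$$
(f_\lambda\otimes f')\Delta y=(g_\lambda\otimes f')R^\sigma(1\otimes y)R^{-1}=g_\lambda\otimes f'K_{-\sigma\lambda}\,y\,K_\lambda .
$$
In other words $\iota_\lambda(f')y=g_\lambda\otimes f'yK_\lambda$. The same formula holds for $\km$, which corresponds to $\ell=\xi$. Therefore $z=y\km^{-1}$ commutes with all $\iota_\lambda$. By Lemma \ref{stab} and (\ref{van}) we obtain $\ell(x)=\la fz,\km v\ra=0$.
\end{proof}

\section{Skryabin equivalence for $\imath$quantum groups}\label{skrs}

We now impose only the equations $c_\lambda=1$, and only on one side. Put
$$
\cI=\sum_{\lambda\in\Lambda}\cO(c_\lambda-1),\qquad Q=\cO/\cI,\qquad\overline A=A\Big/\sum_{\lambda\in\Lambda}A(c_\lambda-1).
$$
The $c_\lambda$ are $N$--invariant and $\Delta N\subset U^{\geq}\otimes N$, so $N$ acts on $Q$ and on $\overline A$. For a right $N$--module $M$ we write $M^N$ for the subspace killed by $N^+$. The Hamiltonian reduction that we study is
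$$
\cW=Q^N .
$$
Let $N^\vee=\bigoplus_\beta N_\beta^*$ be the graded dual of $N$, with the right action $(\psi\ad u)(u')=\psi(uu')$.

\begin{lemma}\label{cofree}
The map $a\mapsto(u\mapsto\xi(a\ad u))$ is an isomorphism of $N$--modules $\overline A\to N^\vee$. It transforms left multiplication by $c_\lambda$ into the operator which equals $q^{-2(\lambda,\beta)}$ on $N_\beta^*$.
\end{lemma}

\begin{proof}
The map is well defined and $N$--linear. As $a(V_\lambda)c_{\lambda'}\subset a(V_{\lambda+\lambda'})$, the space $\overline A$ is the directed union of the images of the $V_\lambda$. By (\ref{rowad}) the composition $V_\lambda\to N^\vee$ sends $v$ to the functional $\la g_\lambda,S(\cdot)v\ra$, up to a nonzero scalar on each weight space.

We have $U^+=NU_X^+$, and $g_\lambda E_j=0$ for $j\in X$. So $g_\lambda S(N)=g_\lambda S(U^+)=V_\lambda^*$, and the composition is injective. For fixed $\beta$ and large $\lambda$ the multiplicity of the weight $\lambda-\beta$ in $V_\lambda$ is the same as in the parabolic Verma module, namely $\dim N_\beta$. This proves bijectivity.

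Finally, $c_\lambda$ is $U^+$--invariant and $c_\lambda\ad K_\beta=q^{-2(\lambda,\beta)}c_\lambda$. Hence $(c_\lambda a)\ad u=q^{-2(\lambda,\beta)}c_\lambda(a\ad u)$ for $u\in N_\beta$.
\end{proof}

\begin{lemma}\label{comm}
For $x\in\cO$ and $\lambda\in\Lambda$ one has $xc_\lambda\in c_\lambda x+A\,(x\ad N^+)$.
\end{lemma}

\begin{proof}
Since $(\id\otimes\Delta)R=R_{12}R_{13}$, the formula
$$
v\mapsto v_{(0)}\otimes v_{(1)}=(1\otimes K_\lambda)R(v\otimes1)
$$
defines a right coaction of $U$ on $V_\lambda$. Take the entry of (\ref{RE}) between $f_\lambda$ and $v$ in the first factor. On $f_\lambda$ the operators $R_{21}$ and $R^\sigma_{21}$ reduce to $K_{\sigma\lambda}$ and $K_\lambda$ in the second factor. We get the identity
$$
a(v_{(0)})\,\sigma(v_{(1)})L=L\,a(v_{(0)})\,v_{(1)}
$$
in $\cO\otimes\mathrm{End}\,V'$. Therefore
$$
L\,a(v)=L\,a(v_{(0)})\,v_{(1)}S(v_{(2)})=a(v_{(0)})\,\sigma(v_{(1)})L\,S(v_{(2)}).
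$$
This means that $x\,a(v)=a(v_{(0)})(x\ad v_{(1)})$ for all $x\in\cO$. By (\ref{inN}) the coaction sends $v_\lambda$ into $v_\lambda\otimes1+V_\lambda\otimes N^+$.
\end{proof}

Let $\mathcal C$ be the category of left $\cO$--modules $M$ with a right action of $N$ such that
\begin{enumerate}
\item each vector is killed by $N_\beta$ for all but finitely many $\beta$;
\item $(xm)\ad u=(x\ad u_{(1)})(m\ad u_{(2)})$ for $x\in\cO$, $m\in M$, $u\in N$;
\item the elements $c_\lambda$, $\lambda\in\Lambda$, act as the identity on $M^N$.
\end{enumerate}
Morphisms respect both actions. By Lemma \ref{comm} the module $Q$ belongs to $\mathcal C$.

For $m\in M^N$ we have $\cI m=0$ and $(xm)\ad u=(x\ad u)m$. It follows that multiplication of representatives makes $\cW$ an algebra, which acts on $M^N$ for every $M\in\mathcal C$. It also acts on $Q$ from the right, commuting with $\cO$ and $N$.

\begin{proposition}\label{free}
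For $M\in\mathcal C$ the multiplication map $\overline A\otimes M^N\to M$ is bijective. The $c_\lambda$, $\lambda\in\Lambda$, are simultaneously diagonalizable on $M$. Their common fixed space is $M^N$, and the sum of their other eigenspaces is $\cJ M$.
\end{proposition}

\begin{proof}
A nonzero $N$--module satisfying (1) has a nonzero invariant vector. So an $N$--linear map from such a module is injective as soon as it is injective on invariants. The invariants of $\overline A\otimes M^N=N^\vee\otimes M^N$ are $1\otimes M^N$, and hence the multiplication map is injective.

We can now choose a linear map $\varrho:M\to M^N$ with $\varrho(am)=\xi(a)m$ for $a\in A$, $m\in M^N$. Then $m\mapsto(u\mapsto\varrho(m\ad u))$ is an $N$--linear map $M\to N^\vee\otimes M^N$ which is left inverse to multiplication. It is injective on $M^N$, hence injective. So both maps are bijective.

If $\beta\neq0$ is a weight of $N$, then $(\lambda,\beta)>0$ for large $\lambda$. By Lemma \ref{cofree} the fixed space in $\overline A$ is therefore $\F1$, and the other eigenspaces add up to the image of $\fa$. Since $\cJ M=\fa M$, the last assertion follows.
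\end{proof}

\begin{theorem}\label{skr}
For every Satake diagram $\varphi$ induces an algebra isomorphism
$$
\cW\simeq B^{\fin}.
$$
The functor $M\mapsto M^N\simeq M/\cJ M$ is an equivalence from $\mathcal C$ to the category of left $B^{\fin}$--modules. Its inverse is $E\mapsto Q\otimes_{\cW}E$.
\end{theorem}

\begin{proof}
By Theorem \ref{pres} we have $\cI\subset\cJ$ and $Q/\cJ Q=\cO/\cJ=B^{\fin}$. By Proposition \ref{free} we have $Q=\cW\oplus\cJ Q$. So $\varphi$ induces a bijection $\cW\to B^{\fin}$, which is clearly multiplicative.

The same proposition gives $Q=\overline A\otimes\cW$, compatibly with the actions of $N$ and $\cW$. Hence $Q\otimes_{\cW}E=\overline A\otimes E$ is an object of $\mathcal C$ whose space of invariants is $E$. For $M\in\mathcal C$ the natural map $Q\otimes_{\cW}M^N\to M$ is the bijection of Proposition \ref{free}.
\end{proof}

\section{q-W algebras associated to involutions}\label{qw}

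From now on $\sigma=1$, and we identify $\cO$ with $U^{\fin}$. Then $(\Delta\otimes\id)L=R_{23}L_{13}R_{32}$. So $\cO$ is a right coideal, and
\begin{equation}\label{comod}
\varphi=(\xi\otimes\id)\Delta,\qquad\Delta\varphi=(\varphi\otimes\id)\Delta .
\end{equation}

We recall the definition of the q-W algebra of $s=\theta=w_Xw_0$. This involution fixes the roots in $\N X$ and makes the other positive roots negative, so $\Phi_+$ is a positive system associated to it. In the decomposition of $s$ into two involutions we take the first factor to be trivial, which is one of the cases treated in \cite{S3}. The Cayley transform of $s$ is zero, so the realization of the quantum group associated to $s$ is the standard one.

The comultiplication of \cite{S3} is opposite to ours, and the adjoint action used there is $\ad$. For a normal ordering $\beta_1<\dots<\beta_D$ of $\Phi_+$ we define root vectors $E_\beta$ by that one of the two standard conventions in which initial segments generate left coideals for our $\Delta$. This is the coideal property required in \cite{S3}.

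\begin{proposition}{\bf (\cite{S2}; \cite{S3}, Sections 4 and 5)}\label{data}
There are a normal ordering, an initial segment $\Phi_\m=\{\beta_1,\ldots,\beta_d\}$ disjoint from $\N X$, and mutually orthogonal roots $\gamma_1,\ldots,\gamma_l\in\Phi_\m$ with the following properties. One has $\theta=s_{\gamma_1}\cdots s_{\gamma_l}$. The left coideal subalgebra $U(\m)$ generated by the $E_\beta$, $\beta\in\Phi_\m$, has a character $\chi$ which takes arbitrary prescribed nonzero values on the $E_{\gamma_i}$ and kills the other generators.
\end{proposition}

We fix any data with these properties. Since $\pi$ agrees with $\varepsilon$ on $U(\m)$, we have $U(\m)\subset N$. Let $1_\chi$ be the generator of the induced module $U/U\ker\chi$. A vector $w$ is called a Whittaker vector if $uw=\chi(u)w$ for $u\in U(\m)$. By \cite[Proposition 5.6]{S3} the q-W algebra over $\F$ is
$$
W_q^\theta(G)=\{w\in U^{\fin}1_\chi:\ w\text{ is a Whittaker vector}\},
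$$
with product $(x1_\chi)(x'1_\chi)=xx'1_\chi$. In \cite{S3} the module is induced to a form of $U$ with a different Cartan part. By the PBW theorem this does not change $U^{\fin}1_\chi$.

\begin{lemma}\label{scalar}
One has $c_\mu1_\chi\neq0$ for all $\mu\in P_+$, and $c_\lambda1_\chi\in\F^\times1_\chi$ for $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Put $\nu=w_X\mu$, so that $\theta\nu=w_0\mu$. The formula $L=RR_{21}$ shows that $c_\mu$ is a nonzero multiple of $K_{-\nu-\theta\nu}C$, where
$$
C=\sum_r\la f_\mu,y_rv_\mu\ra\,e_r\in U^+ .
$$
It suffices to prove that $C1_\chi\in\F^\times1_\chi$. The weight of $C$ is $\nu-\theta\nu=\sum m_i\gamma_i$, where $m_i=(\nu,\gamma_i^\vee)=(\mu,\gamma_i^\vee)\geq0$.

The element $c_\mu$ is $N$--invariant, so by (\ref{adcom}) it commutes with $U(\m)$. Conjugation by $K_{\nu+\theta\nu}$ preserves $\chi$. Hence $C1_\chi$ is a Whittaker vector.

The monomials $E^{\mathbf n}=E_{\beta_D}^{n_D}\cdots E_{\beta_1}^{n_1}$ form a basis of $U^+$. Order them lexicographically, comparing $n_D$ first, and let $|\mathbf n|$ be the weight of $E^{\mathbf n}$. The vectors $E^{\mathbf n}1_\chi$ with $n_1=\dots=n_d=0$ form a basis of $U^+1_\chi$. Take such an $\mathbf n$ and $\beta\in\Phi_\m$. By the Levendorskii--Soibelman relations (see \cite[Proposition 1.7]{DK}) the difference $E_\beta E^{\mathbf n}-q^{\pm(\beta,|\mathbf n|)}E^{\mathbf n}E_\beta$ is a combination of monomials smaller than $E^{\mathbf n}E_\beta$. None of them has the same exponents $n_D,\ldots,n_{d+1}$, because $\beta$ is not a sum of preceding roots. Therefore
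$$
E_\beta E^{\mathbf n}1_\chi=q^{\pm(\beta,|\mathbf n|)}\chi(E_\beta)E^{\mathbf n}1_\chi+\text{smaller basis vectors}.
$$
So the weight of the leading monomial of a nonzero Whittaker vector is orthogonal to all $\gamma_i$. On the other hand, all monomials occurring in $C1_\chi$ have weights in the span of the $\gamma_i$. It follows that $C1_\chi=\kappa1_\chi$ with $\kappa\in\F$.

The $\gamma_i$ are linearly independent. Hence only one monomial of $C$ contributes to $\kappa$, the one formed by the powers $E_{\gamma_i}^{m_i}$. Thus $\kappa$ is a nonzero multiple of $\la f_\mu,yv_\mu\ra$, where $y$ is the corresponding vector of the basis dual to $\{E^{\mathbf n}\}$.

By the product formula for the R--matrix (see \cite[Chapter 8]{J}), one of $\Theta^{\pm1}$ is a product of $q$--exponentials of nonzero multiples of $F_\beta\otimes E_\beta$, taken in the order used in $E^{\mathbf n}$. Moreover $R=(S\otimes\id)R^{-1}$. So, up to a nonzero scalar and a Cartan factor, $y$ is a product of the elements $F_{\gamma_i}^{m_i}$, or of the elements $S(F_{\gamma_i})^{m_i}$, in some order.

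Both $F_\gamma$ and $S(F_\gamma)$ are lowering generators of quantum $\mathfrak{sl}_2$ subalgebras with root $\gamma$. An extremal vector of weight $\nu'$ with $m=(\nu',\gamma^\vee)\geq0$ is a highest vector for such a subalgebra. The $m$--th power of the lowering generator therefore takes it to a nonzero extremal vector of weight $s_\gamma\nu'$. As the $\gamma_i$ are orthogonal, $yv_\mu$ is a nonzero vector of weight $\theta\nu=w_0\mu$. Hence $\kappa\neq0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For every Satake diagram of equal rank, and for any choice of the data in Proposition \ref{data}, there is an algebra isomorphism
$$
W_q^\theta(G)\simeq B^{\fin}.
$$
After a rescaling of $\chi$ by a torus automorphism it is given by $x1_\chi\mapsto\varphi(x)$.
\end{theorem}

\begin{proof}
By Lemma \ref{scalar} we have $c_\lambda1_\chi=\kappa(\lambda)1_\chi$ for a homomorphism $\kappa:\Lambda\to\F^\times$. A character $t$ of the root lattice defines a Hopf automorphism of $U$ which preserves $U(\m)$. Composing $\chi$ with it does not change $W_q^\theta(G)$ up to isomorphism, and multiplies $\kappa(\lambda)$ by $t(2\lambda)$. Since $\F^\times$ is divisible, we may assume that $\kappa=1$.

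Then $x\mapsto x1_\chi$ defines a surjective map of $\cO$--modules $Q\to\cO1_\chi$. If $x$ represents an element of $\cW$ and $u\in U(\m)$, then (\ref{adcom}) gives
$$
\chi(u)x1_\chi=u_{(1)}(x\ad u_{(2)})1_\chi=ux1_\chi .
$$
So we obtain an algebra homomorphism $\cW\to W_q^\theta(G)$. By Theorem \ref{skr} it suffices to show that it is bijective.

A Whittaker vector $w$ is killed by $U\ker\chi$, which contains all $c_\lambda-1$. By Proposition \ref{free} the module $Q$ is a sum of eigenspaces for the $c_\lambda$, and the fixed space is $\cW$. Hence every $w\in W_q^\theta(G)$ comes from $\cW$.

For injectivity put $\cI_\chi=\cO\cap U\ker\chi$. Since $\varphi$ is injective on $\cW$, it is enough to prove that the space $Y=\varphi(\cI_\chi)$ is zero. This will also justify the formula for the isomorphism.

As $N$ is a left coideal subalgebra, $U/UN^+$ is a quotient coalgebra of $U$. Let $p$ be the projection onto it. The coaction $\delta=(\id\otimes p)\Delta$ on $U$ satisfies $\delta(un)=\delta(u)(n\otimes1)$ for $n\in N$. So it preserves $U\ker\chi$, and hence $\cI_\chi$. By (\ref{comod}) it preserves $Y$.

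Suppose that $Y\neq0$. The coalgebra $U$ is pointed, so $U/UN^+$ is pointed with grouplike elements $p(K_\eta)$ (see \cite[Corollary 5.3.5]{Mo}). Therefore $Y$ contains an element $b\neq0$ with $\delta(b)=b\otimes p(K_\eta)$ for some $\eta\in P$. Applying $\varepsilon\otimes\id$ we get
$$
b-\varepsilon(b)K_\eta\in UN^+=U^-U^0\ker\pi .
$$
If this element were nonzero, its top component would lie in $U^-U^0\ker\pi$ and, by (\ref{grB}), also in $U^-U^0U_X^+$. This is impossible. Hence $b=\varepsilon(b)K_\eta$, and $K_\eta\in Y\subset B^{\fin}$.

By (\ref{grB}) we have $\eta\in P^\theta$. Proposition \ref{JLth}, Lemma \ref{lattice} and (\ref{phic}) now give $K_\eta=\varphi(c_\mu)$ for some $\mu\in P_+$. So $c_\mu\in\cI_\chi+\cJ$ by Theorem \ref{pres}, and $c_\mu1_\chi$ lies in the image of $\cJ Q$. It also lies in the image of $\cW$, because $c_\mu$ is $N$--invariant. By Proposition \ref{free} these two images are sums of different eigenspaces. Thus $c_\mu1_\chi=0$, contrary to Lemma \ref{scalar}.
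\end{proof}

\begin{corollary}
For every simple $\g$ the algebra $W_q^{w_0}(G)$ is isomorphic to the quasi--split $\imath$quantum group with Satake diagram $(\emptyset,\tau_0)$. If $\g$ is simply laced and $w_0=-1$, it has the presentation (\ref{GK}).
\end{corollary}

\begin{proof}
For this diagram $\theta=w_0$ and $B^{\fin}=B$. If $w_0=-1$, then $P^\theta=0$ and $B$ is generated by the $B_i$. Their defining relations \cite[Theorem 7.1]{L2}, which generalize those of \cite{GK}, become (\ref{GK}) after a rescaling.
\end{proof}

Our results also give a description of $B^{\fin}$ in terms of a centralizer.

\begin{corollary}
Let $\mathcal Z$ be the centralizer of $N$ in $U^{\fin}$. The elements $c_\lambda$, $\lambda\in\Lambda$, are central in $\mathcal Z$, and $\varphi$ induces an isomorphism $\mathcal Z/\sum_\lambda\mathcal Z(c_\lambda-1)\simeq B^{\fin}$.
\end{corollary}

\begin{proof}
As $N$ is a left coideal, (\ref{adcom}) and the definition of $\ad$ give $\mathcal Z=\cO^N$. The $c_\lambda$ are central in it by Lemma \ref{comm}.

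The element $c_\lambda$ has weight $2\lambda$, so $\cI$ is graded by $P/2\Z\Lambda$. Since $U$ is a domain, $\cO$ embeds into $\cO\otimes_{\F[\Lambda]}\F[\Z\Lambda]$, whose weight spaces are freely permuted by $\Z\Lambda$. Hence $\cI$ contains no nonzero weight vector.

Call an element reduced if its weights are pairwise incongruent modulo $2\Z\Lambda$. A reduced element of $\cI$ is zero. It follows that a reduced element which represents an element of $\cW$ lies in $\mathcal Z$. Multiplying weight components on the right by suitable $c_\lambda$ makes any element of $\cO$ reduced modulo $\cI$, and any element of $\mathcal Z$ reduced modulo $\sum\mathcal Z(c_\lambda-1)$. So $\mathcal Z\to\cW$ is surjective with the stated kernel, and Theorem \ref{skr} applies.
\end{proof}

\section{Localization for $\imath$quantum groups}\label{loc}

We keep the assumption $\sigma=1$ and use the notation of \cite[Section 8]{S3}. Let $\cD$ be the Heisenberg double, and $\Delta_{\rm Ad}:U^{\fin}\to\cD$ the antihomomorphism dual to the adjoint action. It generates the right action $d\mapsto u_R(d)$ of $U$ on $\cD$. In terms of our comultiplication this means that
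\begin{equation}\label{Dcom}
\Delta_{\rm Ad}(x)\,d=(x_{(2)})_R(d)\,\Delta_{\rm Ad}(x_{(1)}),\qquad x\in U^{\fin},\ d\in\cD .
\end{equation}

For a character $\omega$ of the Cartan part let $\cD^\omega$ be the category of left $\cD$--modules which are equivariant for the quantum Borel subalgebra with twist $\omega$. Let $\Gamma$ be the global section functor, and $J_\omega\subset U^{\fin}$ the annihilator of the Verma module with highest weight $\omega$. The ideal $J_\omega$ is generated by central elements. The map $\Delta_{\rm Ad}$ makes $\Gamma(M)$ a right $U^{\fin}/J_\omega$--module.

\begin{proposition}{\bf (\cite{BKr}, \cite{T}; see \cite{S3}, Proposition 8.1)}\label{BB}
For regular dominant $\omega$ the functor $\Gamma$ is an equivalence from $\cD^\omega$ to the category of right $U^{\fin}/J_\omega$--modules, and each object of $\cD^\omega$ is generated by its global sections.
\end{proposition}

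Consider the central quotient $B_\omega=B^{\fin}/\varphi(J_\omega)$. Let $\cD^\omega_\imath\subset\cD^\omega$ be the full subcategory of modules on which the matrix $\Delta_{\rm Ad}(L)$ satisfies the relations $f_\lambda L=g_\lambda$, $\lambda\in\Lambda$.

\begin{theorem}
For a symmetric pair of equal rank and regular dominant $\omega$, the functor $\Gamma$ is an equivalence from $\cD_\imath^\omega$ to the category of right $B_\omega$--modules.
\end{theorem}

\begin{proof}
An object $M\in\cD^\omega$ belongs to $\cD^\omega_\imath$ if and only if $\Delta_{\rm Ad}(\cJ)M=0$. By Theorem \ref{pres} the right $B_\omega$--modules are the right $U^{\fin}/J_\omega$--modules killed by $\cJ$. So it suffices to show that $\Delta_{\rm Ad}(\cJ)$ kills $M$ whenever it kills $\Gamma(M)$.

Since $\cJ=\ker\varphi$, formula (\ref{comod}) gives $\Delta\cJ\subset\cJ\otimes U$. By (\ref{Dcom}) we get $\Delta_{\rm Ad}(\cJ)\cD\subset\cD\,\Delta_{\rm Ad}(\cJ)$. The claim follows, because $M=\cD\,\Gamma(M)$ by Proposition \ref{BB}.
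\end{proof}

\begin{thebibliography}{MRS}

\bibitem[AV]{AV} A. Appel, B. Vlaar, Universal K--matrices for quantum Kac--Moody algebras, Represent. Theory 26 (2022); arXiv:2007.09218.

\bibitem[BKr]{BKr} E. Backelin, K. Kremnizer, Quantum flag varieties, equivariant quantum $\cD$--modules, and localization of quantum groups, Adv. Math. 203 (2006).

\bibitem[BK]{BK} M. Balagovi\'c, S. Kolb, Universal K--matrix for quantum symmetric pairs, J. Reine Angew. Math. 747 (2019); arXiv:1507.06276.

\bibitem[BW]{BW} H. Bao, W. Wang, Canonical bases arising from quantum symmetric pairs, Invent. Math. 213 (2018).

\bibitem[BS]{BS} A. Berenstein, K. Schmidt, Factorizable module algebras, Int. Math. Res. Not. (2019).

\bibitem[Bo]{Bo} P. Boalch, Stokes matrices, Poisson Lie groups and Frobenius manifolds, Invent. Math. 146 (2001).

\bibitem[Bon]{Bon} A. Bondal, A symplectic groupoid of triangular bilinear forms and the braid group, Izv. Math. 68 (2004).

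\bibitem[CG]{CG} N. Ciccoli, F. Gavarini, A quantum duality principle for coisotropic subgroups and Poisson quotients, Adv. Math. 199 (2006).

\bibitem[DM]{DM} K. De Commer, M. Matassa, Quantum flag manifolds, quantum symmetric spaces and their associated universal K--matrices, Adv. Math. 366 (2020); arXiv:1809.08471.

\bibitem[DK]{DK} C. De Concini, V. Kac, Representations of quantum groups at roots of 1, Progr. Math. 92, Birkh\"auser, 1990.

\bibitem[GG]{GG} W. L. Gan, V. Ginzburg, Quantization of Slodowy slices, Int. Math. Res. Not. (2002).

\bibitem[GK]{GK} A. Gavrilik, A. Klimyk, $q$--deformed orthogonal and pseudo--orthogonal algebras and their representations, Lett. Math. Phys. 21 (1991).

\bibitem[J]{J} J. C. Jantzen, Lectures on quantum groups, Amer. Math. Soc., 1996.

\bibitem[Jo]{Jo} A. Joseph, Quantum groups and their primitive ideals, Springer, 1995.

\bibitem[JL]{JL} A. Joseph, G. Letzter, Separation of variables for quantized enveloping algebras, Amer. J. Math. 116 (1994).

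\bibitem[Ke]{Ke} M. S. K\'eb\'e, Sur la classification des $\mathcal O$--alg\`ebres quantiques, J. Algebra 212 (1999).

\bibitem[K1]{K1} S. Kolb, Quantum symmetric Kac--Moody pairs, Adv. Math. 267 (2014).

\bibitem[K2]{K2} S. Kolb, Braided module categories via quantum symmetric pairs, Proc. Lond. Math. Soc. 121 (2020); arXiv:1705.04238.

\bibitem[KS]{KS} S. Kolb, J. Stokman, Reflection equation algebras, coideal subalgebras, and their centres, Selecta Math. 15 (2009).

\bibitem[L1]{L1} G. Letzter, Symmetric pairs for quantized enveloping algebras, J. Algebra 220 (1999).

\bibitem[L2]{L2} G. Letzter, Quantum symmetric pairs and their zonal spherical functions, Transform. Groups 8 (2003).

\bibitem[LL]{LL} M. Li, G. Liu, A quantum version of the finite W--algebra $W_3^{(2)}$, arXiv:2612.05015.

\bibitem[MRS]{MRS} A. Molev, E. Ragoucy, P. Sorba, Coideal subalgebras in quantum affine algebras, Rev. Math. Phys. 15 (2003).

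\bibitem[Mo]{Mo} S. Montgomery, Hopf algebras and their actions on rings, Amer. Math. Soc., 1993.

\bibitem[No]{No} M. Noumi, Macdonald's symmetric polynomials as zonal spherical functions on some quantum homogeneous spaces, Adv. Math. 123 (1996).

\bibitem[R]{R} D. Radford, The structure of Hopf algebras with a projection, J. Algebra 92 (1985).

\bibitem[S1]{S1} A. Sevostyanov, Algebraic group analogues of the Slodowy slices and deformations of Poisson W--algebras, Int. Math. Res. Not. (2011).

\bibitem[S2]{S2} A. Sevostyanov, Conjugacy classes in Weyl groups and q-W algebras, Adv. Math. 228 (2011).

\bibitem[S3]{S3} A. Sevostyanov, Localization of quantum biequivariant $\cD$--modules and q-W algebras, arXiv:1210.8065.

\bibitem[So]{So} J. Song, Quantum duality principle and quantum symmetric pairs, arXiv:2403.05167.

\bibitem[T]{T} T. Tanisaki, The Beilinson--Bernstein correspondence for quantized enveloping algebras, Math. Z. 250 (2005).

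\end{thebibliography}

\end{document}
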